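\documentclass[12pt]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\Hu}{\operatorname{Hu}}

\title{Discrete admissible covers of trees with prescribed ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study discrete admissible covers of trees that have arbitrary prescribed ramification profiles above $m$ legs, and whose source is a modification of a given genus-$g$ tropical curve with $r$ legs. For $m=3g+r$ we show that the weighted number of covers of a generic curve is the degree of the source map of the Hurwitz space. We give a closed formula for it when each profile has one ramification point; simple ramification yields the Catalan numbers found by Robayo Bargans. Our main result decides when covers exist: \emph{for all sufficiently large $g$, in every degree and for all profiles satisfying the Riemann--Hurwitz formula, every tropical curve, and likewise the general algebraic curve, has such a cover if and only if $m\geq 3g+r$.} The same holds in every genus if the degree is prime or each profile has one ramification point.
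\end{abstract}

\maketitle

\section{Introduction}

A general algebraic curve of genus $g\geq2$ has a map of degree $d$ to the projective line precisely when $d\geq \frac g2+1$, and in the case of equality the number of such maps is a Catalan number. Tropical counterparts of these facts are due to Draisma and Vargas (\cite{DV}, \cite{V}). Robayo Bargans \cite{RB} placed them in a theory of tropical cycles of discrete admissible covers. The enumerative theorem of \cite{RB} says that a generic genus-$g$ tropical curve with $r$ legs has $C_{(g+r)/2}$ covers of degree $\frac{g+r}{2}+1$, counted with multiplicity, when all ramification is simple and the legs are ramification points. The cycles of \cite{RB} are defined for arbitrary ramification profiles. However, they are evaluated there only for simple ramification, and the question of when they are non-zero is explicitly left aside. This article treats arbitrary profiles.

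Fix non-trivial partitions $\mu_1,\dots,\mu_m$ of $d$ satisfying the Riemann--Hurwitz formula for genus $g$, and mark a ramification point in each of the first $r$. The covers with these profiles depend on $m-3$ parameters, so they can reach a general $r$-pointed curve only if $m\geq 3g+r$. For $r=0$, the question whether this condition suffices goes back to Zariski (see \cite[Section 5]{LO}). It was known to suffice for simple ramification, and in families such as $3$-cycles and double transpositions (\cite{MV}). Knutsen and Torelli \cite{KT} treated profiles with a single ramification point, assuming that the adjusted Brill--Noether number is at least $-g$. For general profiles, even the existence of one cover on one curve is an instance of the Hurwitz existence problem (\cite{EKS}). That problem was recently solved in prime degree by Song, Wen and Zhang \cite{SWZ}, and is open in composite degree.

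Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}) is the following. \emph{There is an absolute constant $g_0$ such that, for $g\geq g_0$ and for every degree and all profiles, the condition $m\geq 3g+r$ is necessary and sufficient, both for the general algebraic curve and for all tropical curves.} More precisely, we prove this for $g\geq 6$ as soon as $m-r$ exceeds an absolute constant. We also prove it in every genus when $d$ is prime, or when each profile has a single ramification point. It is false for $g\leq 1$ in general. We expect it to hold for all $g\geq2$, but we do not prove this.

The proof constructs one tropical cover whose edge lengths can be recovered from its stabilized source. Almost all of its vertices are elementary. What remains is a Hurwitz problem with three branch points, which may have no solution. We spend at most six of the cycles of the source to cut this problem into three or four problems of prime degree. This uses Vinogradov's three primes theorem, in the form proved in \cite{MMS}.

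When $m=3g+r$ we also count the covers. Their weighted number is the degree of the corresponding algebraic map (Theorem \ref{thm:count}). This follows the method of \cite{CMR}, which was applied to Tevelev degrees in \cite{CD} and \cite{D}. If each profile has a single ramification point, we express the number as a sum of integrals against the semicircle law (Theorem \ref{thm:formula}). Lian \cite{L} computed these algebraic degrees in genus one, reduced the general case to genus zero and one, and left open a formula of the same kind in higher genus. Our formula sums up such a degeneration, and its inputs are the theorems of Lian and of Osserman \cite{O1}.

The article is organized as follows. Section 2 fixes notation and recalls what we need about admissible covers. Section 3 contains the two counting theorems. In Section 4 we prove the existence theorem, and we close by comparing our results with earlier ones.

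\section{Preliminaries}

\subsection{Branch data}
Let $\lambda$ be a partition of $N$ with $\ell(\lambda)$ parts. Its \emph{defect} is $v(\lambda)=N-\ell(\lambda)$. We write $s(\lambda)$ for the sum of its parts of size at least $2$, so that $s(\lambda)\leq 2v(\lambda)$. For $N'\geq s(\lambda)$, let $\lambda[N']$ be the partition of $N'$ with the same parts of size at least $2$. A \emph{hook} is a partition $(e,1^{N-e})$.

A \emph{spherical triple} of degree $N$ consists of three partitions of $N$ whose defects add up to $2N-2$. It is \emph{realizable} if it is the triple of profiles of a rational function over $0,1,\infty$. Equivalently, its members are the cycle types of $\sigma$, $\tau$ and $\sigma\tau$, for some $\sigma,\tau\in S_N$ generating a transitive group.

\begin{defi}
Let $g,r\geq 0$ with $2g-2+r>0$. A \emph{branch datum} of degree $d$ and type $(g,r)$ is a vector $\vec\mu=(\mu_1,\dots,\mu_m)$ of partitions of $d$ of positive defect with
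\[
\sum_{i=1}^m v(\mu_i)=2d+2g-2,
\]
together with a \emph{marked part}, of size at least $2$, in each of $\mu_1,\dots,\mu_r$. We call the $\mu_i$ \emph{fibers}. The first $r$ are \emph{marked} and the others \emph{unmarked}.
\end{defi}

\subsection{Discrete admissible covers}
Let $T$ be a tree with legs $1,\dots,m$ whose vertices are at least trivalent. A \emph{discrete admissible cover} $\pi\colon G\to T$ with datum $\vec\mu$ is a map from a connected graph, taking vertices to vertices, edges to edges and legs to legs. The edges and legs $e$ of $G$ carry positive integral weights $d_e$, subject to two conditions.
\begin{itemize}
\item The legs above the leg $i$ are labelled by the parts of $\mu_i$, and these parts are their weights.
\item For each vertex $V$ of $G$ there is a number $d_V$ such that, for each flag at $\pi(V)$, the weights of the flags at $V$ above it form a partition of $d_V$. The defects of these partitions add up to $2d_V-2$.
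\end{itemize}
Then $G$ has first Betti number $g$. Let $\Hu(V)$ be the number of isomorphism classes of rational functions with these profiles over fixed points, the preimages being labelled by the flags at $V$. This is $H(V)\mathrm{CF}(V)$ in \cite{RB}. We call $\pi$ \emph{realizable} if $\Hu(V)>0$ for all $V$. For $h\in E(T)$, let $L_h$ be the least common multiple of the weights above $h$. The \emph{standard weight} (\cite{CMR}, \cite{RB}) is
\[
\varpi(\pi)=\frac{\prod_{e\in E(G)}d_e}{\prod_{h\in E(T)}L_h}\,\prod_{V}\Hu(V).
\]

The \emph{core} of $G$ is obtained by deleting all legs except the $r$ marked parts, and then repeatedly deleting $1$-valent vertices with their edges. Smoothing the $2$-valent vertices of the core gives the \emph{stabilization} $\overline G$, which has at most $3g-3+r$ edges. Each edge $\epsilon$ of $\overline G$ is a chain of edges of $G$. Lengths $t$ on the edges of $T$ induce the lengths
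\[
(A_\pi t)_\epsilon=\sum_{e\subset\epsilon}\frac{t_{\pi(e)}}{d_e}
\]
on $\overline G$. Let $B_\pi$ be the integral matrix obtained from $A_\pi$ by multiplying the column $h$ by $L_h$.

A \emph{tropical curve} $\Gamma$ of type $(g,r)$ is a connected metric graph with first Betti number $g$ and $r$ labelled legs, whose vertices are at least trivalent. It is \emph{generic} if it is trivalent and its edge lengths are linearly independent over $\bbQ$. A \emph{cover of $\Gamma$} is a realizable $\pi$, together with an isomorphism $\iota$ from $\overline G$ to the graph of $\Gamma$, such that the lengths of $\Gamma$ are $A_\pi t$ for some positive $t$. The metric graph $G$ is then a tropical modification of $\Gamma$. If $\Gamma$ is generic, the rational matrix $A_\pi$ must be surjective, and hence
\begin{equation}\label{eq:necessary}
m-3\geq \#E(T)\geq 3g-3+r.
\end{equation}

\subsection{Admissible covers of curves}
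We work over $\bbC$. Let $\cH$ be the Hurwitz stack of maps from smooth connected curves to $\bbP^1$ with profile $\mu_i$ over the $i$th of $m$ distinct points, up to automorphisms of the target. The preimages of these points are labelled by the parts of the $\mu_i$. The stack $\cH$ is empty or smooth of pure dimension $m-3$, and the marked parts define a map $\src\colon\cH\to\cM_{g,r}$. If $m=3g+r$, we denote its degree by $\deg(\vec\mu)$. This is the number of such labelled maps from a fixed generic pointed curve, and it is zero when $\src$ is not dominant.

We use the following facts from \cite[Section 4]{HM} and \cite{CMR}. The stack $\cH$ is dense in the proper stack $\overline\cH$ of admissible covers, and $\src$ extends to $\overline\cH\to\overline\cM_{g,r}$. Consider an admissible cover with target nodes $h$, and with source nodes $e$ of index $d_e$ lying over $\pi(e)$. Its deformation ring is a power series ring in $m-3-\#\{h\}$ variables over
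\begin{equation}\label{eq:ring}
\bbC[[s_e,t_h]]/(s_e^{d_e}-t_{\pi(e)}),
\end{equation}
where $s_e$ and $t_h$ are the smoothing parameters. The smoothing parameter of a node $\epsilon$ of the stabilized source is a unit times $\prod_{e\subset\epsilon}s_e$.

\section{Counting covers}

Throughout this section $m=3g+r$.

\subsection{The standard weight}

\begin{thm}\label{thm:count}
For every branch datum with $m=3g+r$ and every generic tropical curve $\Gamma$ of type $(g,r)$,
\[
\sum_{(\pi,\iota)}\varpi(\pi)\,|\det B_\pi|=\deg(\vec\mu),
\]
where the sum runs over the isomorphism classes of covers of $\Gamma$.
\end{thm}

The summands are the multiplicities used in \cite{RB} to push $\varpi$ forward along the source map. So the theorem says that this pushforward is $\deg(\vec\mu)$ times the fundamental cycle.

\begin{proof}
By \eqref{eq:necessary}, for every cover of $\Gamma$ the tree $T$ is trivalent and $B_\pi$ is invertible over $\bbQ$. The pair $(\pi,\iota)$ has no non-trivial automorphism, since $G$ is its core with trees attached, and all ends of these trees are labelled.

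Let $K$ be the field of Hahn series with complex coefficients and real exponents. Let $C_0$ be the stable curve with rational components whose dual graph is that of $\Gamma$. Its deformation ring is $\bbC[[q_\epsilon]]$, with one variable for each node. Assign to $q_\epsilon$ an element of $K$ whose valuation is the length of $\epsilon$. This defines a pointed curve $C$ over $K$. Distinct monomials in the $q_\epsilon$ have distinct valuations, so $\bbC[[q_\epsilon]]\to K$ is injective and $C$ lies over the generic point of $\cM_{g,r}$. Thus $C$ has exactly $\deg(\vec\mu)$ labelled maps. By properness each of them specializes to an admissible cover, whose dual graphs form a cover $(\pi,\iota)$ of $\Gamma$.

We count the maps giving a fixed $(\pi,\iota)$. There are $\prod_V\Hu(V)$ possible special fibers, and each has the deformation ring \eqref{eq:ring}. This ring has $\prod d_e/\prod L_h$ branches. Each branch is normalized by $\bbC[[z_h]]$, with $s_e$ equal to a root of unity times $z_h^{L_h/d_e}$ for $h=\pi(e)$. On a branch we therefore have
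\[
q_\epsilon=\exp(\phi_\epsilon)\prod_h z_h^{(B_\pi)_{\epsilon h}}
\]
for some power series $\phi_\epsilon$. Replacing $z_h$ by $z_h\exp\big((B_\pi^{-1}\phi)_h\big)$ is a change of coordinates that removes the units. The resulting monomial equations have $|\det B_\pi|$ solutions in $(K^\times)^{E(T)}$. All their coordinates have positive valuation, because the lengths of $\Gamma$ are $A_\pi t$ with $t$ positive. Altogether $(\pi,\iota)$ comes from $\varpi(\pi)|\det B_\pi|$ maps.
\end{proof}

\subsection{Hooks}
Suppose that $\mu_i=(e_i,1^{d-e_i})$ for all $i$. Forgetting the labels of the unramified points, we put
\[
\langle e_1,\dots,e_r\mid e_{r+1},\dots,e_m\rangle_g=\frac{\deg(\vec\mu)}{\prod_i(d-e_i)!}.
\]
We define this number for all $e_i\geq2$, by setting it to zero unless $\sum(e_i-1)=2d+2g-2$ for an integer $d\geq\max e_i$.

Let $\chi_e$ be the polynomial with $\chi_e(q+q^{-1})=q^{e-1}+q^{e-3}+\dots+q^{1-e}$. These are the irreducible characters of $SU(2)$. They are orthonormal for the measure $d\nu=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. For a set $S$ of three indices put
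\[
Q_S=\prod_{i\in S}\chi_{e_i}',\qquad H_S=6x\,Q_S-2(4-x^2)\,Q_S'.
\]

\begin{thm}\label{thm:formula}
For all $e_1,\dots,e_m\geq 2$,
\[
\langle e_1,\dots,e_r\mid e_{r+1},\dots,e_m\rangle_g=\sum_{(S_1,\dots,S_g)}\int_{-2}^2\ \prod_{i=1}^r\chi_{e_i}\prod_{j=1}^gH_{S_j}\,d\nu ,
\]
where the sum runs over the ordered partitions of $\{r+1,\dots,m\}$ into $g$ sets of size three.
\end{thm}

\begin{proof}
The two results that we quote count maps with prescribed ramification points on a general pointed curve. By a dimension count such maps have distinct branch values, so they are the maps counted here.

For $g=0$ the number is $\int_{\mathrm{Gr}(2,d+1)}\prod\sigma_{e_i-1}$ (\cite{O1}, \cite[Theorem 1.1]{L}). By the Pieri and Clebsch--Gordan rules this equals $\int\prod\chi_{e_i}\,d\nu$. That integral also vanishes when there is no integer $d\geq\max e_i$.

For $(g,r)=(1,1)$ and $e_i\leq d$, the number is the constant term of
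\[
\prod_{i=1}^4 q\frac{d}{dq}\chi_{e_i}(q+q^{-1})
\]
by \cite[Theorem 1.3]{L}. This constant term is zero if $\sum e_i$ is odd. It is also zero if some $e_i>d$: it then equals $-R'(1)$, where $R$ is the product of the other three factors, and $R$ vanishes to third order at $1$. So the description holds for all $e_i$. Let $S=\{2,3,4\}$. Substituting $x=q+q^{-1}$ and integrating by parts, we get
\[
\langle e_1\mid e_S\rangle_1=\frac1\pi\int_{-2}^2(4-x^2)^{3/2}\,Q_S\,\chi_{e_1}'\,dx=\int_{-2}^2\chi_{e_1}H_S\,d\nu .
\]
Both integrals vanish for $e_1=1$. Hence $H_S=\sum_{f\geq2}\langle f\mid e_S\rangle_1\,\chi_f$.

The theorem now follows by induction on $g$ from the recursion
\begin{equation}\label{eq:recursion}
\langle e_1,\dots,e_r\mid e_U\rangle_g=\sum_{\substack{S\subset U\\ \#S=3}}\ \sum_{f\geq2}\langle f\mid e_S\rangle_1\,\langle e_1,\dots,e_r,f\mid e_{U\setminus S}\rangle_{g-1},
\end{equation}
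where $U=\{r+1,\dots,m\}$, $g\geq1$ and $(g,r)\neq(1,1)$.

To prove \eqref{eq:recursion}, let $E\cup_pC'$ be the generic curve of the boundary divisor of $\overline\cM_{g,r}$ in which $E$ has genus one and no marked points. An admissible cover above this curve is a generic point of a boundary divisor of $\overline\cH$, so its target has two components. Consider a component of the source carrying at most one of the $m$ labelled ramification points. It is branched over at most two points, so it is rational, has a single node, and is contracted by stabilization. Hence $E$ and $C'$ carry $j\geq2$ and $j'\geq2$ of the ramification points.

Up to finitely many choices, the pointed curves $E$ and $C'$ are determined by $j+1$ and $j'+1$ points on a line, the additional point being the node of the target. They have $1$ and $m-5$ moduli, so $j\geq3$ and $j'\geq m-3$. Both are therefore equalities. It follows that all other components have degree one and are leaves, and that $E$ and $C'$ lie over different components of the target. They meet at $p$ with some index $f$, and $f\geq2$ because $E$ needs four branch points.

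Conversely, every pair of maps counted on the right of \eqref{eq:recursion} gives such a cover, with $\prod(d-e_i)!$ labellings. All nodes other than $p$ have index one. By \eqref{eq:ring}, $\overline\cH$ is smooth at this cover and the smoothing parameter of $p$ is a coordinate on it. So $\src$ is \'etale there, and \eqref{eq:recursion} follows.
\end{proof}

\section{Existence of covers}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $m_0$ with the following property. Let $\vec\mu$ be a branch datum of degree $d$ and type $(g,r)$ with $m$ fibers, and assume one of the following:
\begin{enumerate}
\item[(a)] every $\mu_i$ is a hook;
\item[(b)] $d$ is prime;
\item[(c)] $g\geq6$ and $m-r\geq m_0$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $m\geq 3g+r$;
\item[(ii)] every tropical curve of type $(g,r)$ has a cover with datum $\vec\mu$;
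\item[(iii)] $\src\colon\cH\to\cM_{g,r}$ is dominant.
\end{enumerate}
\end{thm}

The implication (ii)$\Rightarrow$(i) is \eqref{eq:necessary}, and (iii)$\Rightarrow$(i) is a dimension count. Neither needs (a), (b) or (c). Since (i) gives $m-r\geq3g$, we obtain the statement announced in the introduction.

\begin{cor}\label{cor:main}
If $g\geq g_0:=\max(6,m_0/3)$, then \textnormal{(i)}, \textnormal{(ii)} and \textnormal{(iii)} are equivalent for every branch datum of type $(g,r)$.
\end{cor}

Assume (i). Marking further fibers only strengthens (ii) and (iii). So we may mark any $m-3g-r$ of the unmarked fibers, and suppose that $m=3g+r$.

\begin{lem}\label{lem:one}
Let $m=3g+r$. If there is a realizable cover $\pi$ of a trivalent tree with $A_\pi$ injective, then \textnormal{(ii)} and \textnormal{(iii)} hold.
\end{lem}

\begin{proof}
The tree has $3g-3+r$ edges, so $\overline G$ is trivalent and $A_\pi$ is invertible. A positive $t$ with $\bbQ$-independent entries makes $\pi$ a cover of a generic curve. By Theorem \ref{thm:count} we get $\deg(\vec\mu)>0$, which is (iii), and every generic curve has a cover.

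An arbitrary $\Gamma$ arises from a trivalent graph by giving length zero to the edges of a forest. There are finitely many covers, and the cones $A_\pi(\bbR_{\geq0}^{E(T)})$ are closed. Hence the lengths of $\Gamma$ are $A_\pi t$ for some realizable $\pi$ and some $t\geq0$. The edges with $t_h=0$ have no cycle in their preimage, since no cycle of $\Gamma$ has length zero. Contracting them and their preimage gives an admissible cover. It is realizable, because the rational functions at adjacent vertices glue to a branched cover of a sphere by a sphere.
\end{proof}

\subsection{Local pieces}
The vertices of our covers come from the next two lemmas, whose proofs we postpone to Section \ref{ssec:proofs}.

\begin{lem}\label{lem:cactus}
Let $\alpha$, $\rho$ and $\beta=(K,k_1,\dots,k_t)$ be partitions of $N$ with $\ell(\alpha)+t=v(\rho)+1$ and $K\geq s(\rho)$. Suppose that the $k_i$ can be assigned to parts of $\alpha$ so that each part $F$ receiving at least one of them satisfies
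\[
F\geq 2+\sum_{k_i\mapsto F}(k_i+1).
\]
Then the spherical triple $(\alpha,\rho,\beta)$ is realizable. In particular $(\alpha,\rho,(N))$ is realizable whenever $\ell(\alpha)=v(\rho)+1$.
\end{lem}

\begin{lem}\label{lem:triples}
\begin{enumerate}
\item[(1)] Every spherical triple of hooks is realizable.
\item[(2)] Every spherical triple of prime degree is realizable.
\item[(3)] If $\alpha$ and $\rho$ are partitions of $N$ with $\ell(\alpha)=v(\rho)$, then $(\alpha,\rho,(a,N-a))$ is realizable for some $0<a<N$. If $\alpha$ and $\rho$ are hooks, we can take $a=1$.
\end{enumerate}
\end{lem}

Parts (1) and (3), and the last sentence of Lemma \ref{lem:cactus}, are classical (compare \cite[Section 4]{EKS}). Part (2) is a case of the theorem of \cite{SWZ}; we include a short proof of it.

\subsection{Branches and blocks}
We build covers from the legs inwards. A \emph{branch} is a realizable admissible cover of degree $d$, with possibly disconnected source, of a trivalent tree. One leg of the tree is the \emph{root}. The other legs are some of the indices $i$, and have profile $\mu_i$. The profile above the root is the \emph{output}. A single fiber $\mu_i$ counts as a branch without vertices, with output $\mu_i$.

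\begin{const}\label{const:attach}
Take two branches with disjoint sets of indices and with outputs $\lambda$ and $\rho$. Let $\alpha$ be a collection of parts of $\lambda$ with sum $N\geq s(\rho)$, and suppose that $(\alpha,\rho[N],\beta)$ is realizable. Join the two roots at a new vertex, which carries a new root. Above it place one \emph{active} vertex with profiles $(\alpha,\rho[N],\beta)$, and for each remaining part $k$ of $\lambda$ a vertex with profiles $((k),(1^k),(k))$. This is a branch, whose output is $\lambda$ with $\alpha$ replaced by $\beta$. All parts of $\rho$ of size at least $2$ end at the active vertex.
\end{const}

We use three instances of this construction. Suppose that $\lambda$ and $\rho$ have defects $w\geq w'\geq1$, and that $\lambda$ possibly has a marked part, of size at least $2$. For $j\geq w'$, let $\alpha_j$ be the collection of $j$ parts of $\lambda$ consisting of the marked part, if there is one, and the largest unmarked parts. Its sum $N$ satisfies
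\[
N\geq 2w'\geq s(\rho).
\]
This is clear if all parts of $\alpha_j$ are at least $2$. Otherwise $\alpha_j$ contains all such parts of $\lambda$, and $N=w+j$.

\begin{itemize}
\item \emph{Merge.} Suppose that both outputs have a marked part and that $w+w'\leq d-1$. Then $\lambda$ has at least $w'+1$ parts. Take $\alpha=\alpha_{w'+1}$ and $\beta=(N)$, using Lemma \ref{lem:cactus}, and mark the part $N$. The new output has defect $w+w'$.
\item \emph{Pair.} Suppose that at most one output has a marked part and that $w+w'\leq d$. Take $\alpha=\alpha_{w'}$ and $\beta=(a,N-a)$, using Lemma \ref{lem:triples}(3). The new output has defect $w+w'-2$.
\item \emph{Tail.} Take three unmarked fibers with defects $w\geq w'\geq w''$ and $w+w'+w''\leq d+1$. Form the pair of the first two. Besides $a$ and $N-a$, its output has $d-w-w'\geq w''-1$ parts. Attach the third fiber, letting $\alpha$ consist of $a$, $N-a$ and $w''-1$ further parts, and letting $\beta$ be a single part. This is allowed, since the sum of $\alpha$ is at least $N\geq 2w''$. Mark the new part. The output has defect $w+w'+w''-2$. The source has one cycle, formed by the edges of weights $a$ and $N-a$.
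\end{itemize}

\begin{defi}
A \emph{block} is a marked fiber, a tail, or a merge of two blocks. Its \emph{weight} is the defect of its output.
\end{defi}

By induction, each component of the source of a block has exactly one leg above the root. The component of the marked part contains all cycles and all marked legs, and it contains at least one of these.

Call an edge $h$ of $T$ \emph{visible} in a cover $\pi$ if some edge of $\overline G$ consists only of edges above $h$. Then $t_h$ can be read off from $A_\pi t$.

\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item[(1)] Suppose that a block occurs in a cover and that its marked part lies in the core. Then all edges of its tree are visible. If the block has vertices, its last active vertex is trivalent in the core.
\item[(2)] Any blocks of total weight at most $d-1$ can be merged into one block. If $Z$ is their total weight with a heaviest one left out, the marked part of the result is at least $Zk$ for every unmarked part $k$.
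\end{enumerate}
\end{lem}

\begin{proof}
(1) In a tail, the cycle is a loop of $\overline G$. It is based at the second active vertex and lies above the only edge of the tree. In a merge, the active vertex meets the core in the three marked parts. Each old marked part is a marked leg, or by induction an edge between two trivalent vertices of the core. In the latter case the edge below it is visible.

(2) Merge the other blocks one at a time into the heaviest. In this process the marked part absorbs the $Z$ largest unmarked parts of the heaviest block.
\end{proof}

Three branches that together use every fiber once are completed to a cover by joining their roots at a \emph{central} vertex. In the following two situations, the outputs form a spherical triple of degree $d$. If this triple is realizable, we place a single vertex above the central one.
\begin{itemize}
\item[(I)] The branches are three blocks.
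\item[(II)] The branches are built from one block and three unmarked fibers, by forming a pair from two of these four.
\end{itemize}
In both situations the source is connected and every edge is visible, so Lemma \ref{lem:one} applies. Indeed, in (I) the vertex above the central one is trivalent in the core. In (II) the two new parts of the pair form a loop of $\overline G$ above the root edge of the pair, and the marked part of the block ends at the base of this loop. Lemma \ref{lem:blocks}(1) accounts for all other edges.

\subsection{Hooks and prime degree}

\begin{proof}[Proof of Theorem \ref{thm:main} in cases (a) and (b)]
There are $3g$ unmarked fibers. Suppose that $3j\geq6$ of them are still unused and that the others have been put into tails. The unused defects add up to at most $2d-2+2j$. So the three smallest add up to at most $d+1$, and these fibers form a tail. We continue until three unmarked fibers remain, or none if $g=0$.

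Suppose that $g\geq1$, and let $Y$ be the sum of the three remaining defects. There are $g-1+r\geq1$ blocks, of total weight $2d-Y$. If $Y\geq d+1$, merge all blocks into one. This block and the three fibers have defects adding up to $2d$, so the two smallest form a pair. We are in situation (II). If $Y\leq d$, form a last tail, of weight at most $d-2$.

In this last case, and also when $g=0$, we have only blocks, of total weight $2d-2$. There are at least three of them, since no weight exceeds $d-1$. As long as there are at least four, the two lightest can be merged. We end in situation (I).

In case (b) the central triple is realizable by Lemma \ref{lem:triples}(2). In case (a) we take $a=1$ in all pairs. Then all outputs are hooks, and Lemma \ref{lem:triples}(1) applies.
\end{proof}

\subsection{Arbitrary degree}
By \cite{MMS}, every sufficiently large odd integer $N$ is a sum of three primes within $N^{3/5}$ of $N/3$. From a large even integer $d$ we first subtract a prime between $d/5$ and $d/4$. So there is $d_0\geq30$ such that every $d\geq d_0$ can be written as
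\begin{equation}\label{eq:primes}
d=p_1+\dots+p_n,\qquad n\in\{3,4\},\qquad p_j\geq d/5\ \text{ prime}.
\end{equation}
We take $m_0=\max(4100,6d_0)$.

\begin{proof}[Proof of Theorem \ref{thm:main} in case (c)]
Let $u=m-r\geq\max(3g,m_0)$. From $2d+2g-2\geq u\geq3g$ we get $d>u/6$, so we can fix a decomposition \eqref{eq:primes}. Mark the $u-3g$ unmarked fibers of largest defect, and call them \emph{newly marked}. Put $D=d-1$.

\smallskip
\emph{Step 1: forming tails.}
Give each marked fiber the mass $v(\mu_i)$, and each of the $3g$ unmarked fibers the mass $v(\mu_i)-\frac23$. The masses are positive and add up to $2D$, and the weight of a block is the mass of its fibers. Three unmarked fibers form a tail when their mass is at most $D$. This holds whenever there are three other fibers whose defects are termwise at least as large.

If $g\geq9$, set aside three triples $X_1,X_2,X_3$ of unmarked fibers. The triple $X_i$ consists of the fiber with the $i$th largest defect and two of the six fibers with the smallest defects; $X_1$ gets the smallest two. If $g\leq8$, set nothing aside. Order the remaining unmarked fibers by increasing defect, and split them into consecutive triples $U_1,U_2,\dots$. There are at least six of these.

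All triples except possibly $X_1$ form tails. Indeed, compare $U_j$ with the three largest unmarked fibers if $g\geq9$, and with three newly marked fibers if $g\leq8$. Compare $X_2$ and $X_3$ with the largest unmarked fiber together with two members of $U_1$.

Call the $6(n-1)$ fibers in $U_1,\dots,U_{2n-2}$ \emph{cutters}, and let $w$ be their largest defect. Let $\cU$ consist of the tails $U_j$ with $j>2n-2$ and the newly marked fibers. Each member of $\cU$ is a block of weight at least $w$, and
\[
\#\cU\geq (u-27)/3\geq1352 .
\]
Let $\cR$ consist of the $270$ lightest members of $\cU$, and let $W$ be their total weight. Then $270w\leq W\leq D$.

\smallskip
\emph{Step 2: a criterion.}
Let $(\alpha,\rho,\beta)$ be a spherical triple of degree $d$, where $\beta$ is the output of a block obtained from Lemma \ref{lem:blocks}(2) with $Z\geq3(v(\rho)+1)$. We claim that the triple is realizable.

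Write $\beta=(K,k_1,\dots,k_t)$ with $K$ marked, so that $\ell(\alpha)+t=v(\rho)+1$. By Lemma \ref{lem:cactus} we may assume that $t>0$. With $k=\max k_i$ we have
\[
d\geq Zk\geq(k+2)(v(\rho)+1).
\]
Hence $K\geq d-tk\geq s(\rho)$. In Lemma \ref{lem:cactus}, a part $F$ of $\alpha$ can receive $\max\big(0,\lfloor\frac{F-2}{k+1}\rfloor\big)\geq\frac{F-k-2}{k+1}$ of the $k_i$. All parts together can therefore receive at least
\[
\frac{d-(k+2)\ell(\alpha)}{k+1}\geq t
\]
of them. This proves the claim.

\smallskip
\emph{Step 3: one fiber is too large for a tail.}
Suppose that $g\geq9$ and that $X_1$ has mass greater than $D$. Its two small members form a pair, since $2w\leq d$. The output $\rho$ of this pair has $v(\rho)\leq2w-2$. The other tails and the marked fibers have total weight less than $D$. Merge them into one block, with output $\beta$. Here $Z\geq(\#\cU-1)w\geq3(v(\rho)+1)$. By Step 2, the triple formed by the large member of $X_1$, $\rho$ and $\beta$ is realizable, and we are in situation (II).

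From now on we assume that all triples form tails. Let $\cB$ consist of all marked fibers and all tails other than $U_1,\dots,U_{2n-2}$. Choose three heaviest members $B_1,B_2,B_3$ of $\cB$, which we may take outside $\cR$. Let $w_1$ be the weight of the heaviest, $B_1$.

\smallskip
\emph{Step 4: the case $w_1+W>D$.}
Merge $\cR$ into one block, with output $\rho$, so that $v(\rho)=W$. The tails and marked fibers other than $B_1$ and the members of $\cR$ have total weight less than $D$. Merge them into one block, with output $\beta$. At least $1352-272=4\cdot270$ members of $\cU\setminus\cR$ contribute to $Z$, so $Z\geq4W\geq3(W+1)$. By Step 2, the outputs of $B_1$ and of these two blocks form a realizable triple, and we are in situation (I).

\smallskip
\emph{Step 5: three arms.}
We are left with the case $w_1+W\leq D$. We distribute $\cB$ and the cutters among three \emph{arms}. The \emph{load} of an arm is the sum of the weights of its blocks and the defects of its cutters. The final loads will add up to $2D+4(n-1)\leq2D+12$.

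First give the $i$th arm the block $B_i$, $90$ members of $\cR$, and $2(n-1)$ cutters. These cutters have total defect at most $6w$, which is less than the weight of the other $180$ members of $\cR$. So each load is at most $w_1+W\leq D$. Then add the remaining members of $\cB$ one at a time, each to an arm of least load. Such a block has weight $y$ with $4y+W\leq2D$, so $2y\leq D-12$. The new load is at most $(2D+12-y)/3+y\leq D$. Thus all final loads are at most $D$.

In the $i$th arm, merge all blocks into $B_i$. The number of unmarked parts of the output is $D$ minus its weight, which is at least the total defect of the cutters of the arm. Let $k_i$ be the largest unmarked part, and let $\kappa_i^0$ be the marked part. Lemma \ref{lem:blocks}(2) gives
\[
\kappa_i^0\geq90\,wk_i .
\]
Reserve as many unmarked parts as the total defect of the cutters of the arm, minus $n-1$. Their sum $\Lambda_i$ is at most $6wk_i$. Put $\kappa_i=\kappa_i^0+\Lambda_i$. Call the remaining unmarked parts \emph{free}, and let $f_i$ be their number. They have sum $d-\kappa_i$. Since $f_i$ is $D+n-1$ minus the load of the arm, we have $f_i>0$ and
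\[
f_1+f_2+f_3=d-n=\sum_{j=1}^n(p_j-1).
\]

\smallskip
\emph{Step 6: sharing the free parts among the primes.}
Put $\theta_j=(p_j-1)/(d-n)$, so that $\theta_j\geq\frac16$. The matrix $(f_i\theta_j)$ has integral row sums $f_i$ and column sums $p_j-1$. By the integrality of network flows, it can be rounded to a non-negative integral matrix $(f_{ij})$ with the same row and column sums and with $|f_{ij}-f_i\theta_j|<1$.

Order the free parts of the $i$th arm so that, for every $l$, the sum of the first $l$ is within $k_i$ of $l$ times their mean. To do so, take next a part that is at least the mean when the running sum is not above its target, and one that is at most the mean otherwise. Cut this sequence into consecutive groups of $f_{i1},\dots,f_{in}$ parts. The sum of the $j$th group is within $3k_i$ of $\theta_j(d-\kappa_i)$. Define $a_{ij}$ as $p_j$ minus this sum. Then $\sum_ja_{ij}=\kappa_i$. Since $p_j-\theta_jd=1-n\theta_j\geq-3$, we have
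\[
a_{ij}\geq\theta_j\kappa_i-3k_i-3\geq9wk_i .
\]
In particular
\begin{equation}\label{eq:room}
\kappa_i^0-\sum_{j<n}a_{ij}=a_{in}-\Lambda_i\geq3w .
\end{equation}

For fixed $j$, the part $a_{ij}$ and the $j$th group of the $i$th arm form a partition of $p_j$. These three partitions have $3+(p_j-1)$ parts in total, so they form a spherical triple. It is realizable by Lemma \ref{lem:triples}(2).

\smallskip
\emph{Step 7: cutting.}
Fix an arm and drop the index $i$. Name its cutters $\rho_1,\rho_1',\dots,\rho_{n-1},\rho_{n-1}'$, and attach them in this order by Construction \ref{const:attach}, as follows.
\begin{itemize}
\item For $\rho_j$, let $\alpha$ consist of the current marked part and $v(\rho_j)-1$ reserved parts. Take $\beta=(K_j,a_j)$, and mark $K_j$.
\item For $\rho_j'$, let $\alpha$ consist of $K_j$ and $v(\rho_j')$ reserved parts. Take $\beta=(K_j')$, and mark $K_j'$. Note that $K_j'>K_j$.
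\end{itemize}
By \eqref{eq:room}, the marked part is at least $a_j+3w$ just before $\rho_j$ is attached, and $K_j\geq3w$. So Lemma \ref{lem:cactus} applies at each step, with $a_j$ assigned to the marked part. All reserved parts get used, and $K_{n-1}'=a_n$. The final output consists of $a_1,\dots,a_n$ and the free parts.

Join the three arms at a central vertex, and place above it the $n$ vertices of prime degree from Step 6. In each arm the parts $a_1,\dots,a_n$ lie on one component of the source. Every other component has a single root leg, and no cycle or marked leg. So we obtain a realizable cover with connected source, in which the $n$ vertices of prime degree are trivalent in the core.

It remains to show that $A_\pi$ is injective. In each arm, the active vertex of $\rho_j$ is trivalent in the core, and that of $\rho_j'$ is $2$-valent. By Lemma \ref{lem:blocks}(1), the edges of the merged block are visible, and so is the edge from this block to $\rho_1$. Let $t_j$ and $t_j'$ be the lengths of the target edges that follow $\rho_j$ and $\rho_j'$. For $j<n$, the graph $\overline G$ has edges of lengths
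\[
\frac1{a_j}\sum_{l\geq j}(t_l+t_l')\qquad\text{and}\qquad\frac{t_j}{K_j}+\frac{t_j'}{K_j'} .
\]
The first expressions determine all sums $t_j+t_j'$. As $K_j\neq K_j'$, the second ones then determine $t_j$ and $t_j'$. Hence $A_\pi$ is injective, and Lemma \ref{lem:one} completes the proof.
\end{proof}

\subsection{Proofs of the local lemmas}\label{ssec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:cactus}]
Fix $\sigma\in S_N$ of type $\alpha$, and order its cycles so that the fixed points come last. Make a list of moves: a \emph{cut} of size $k_i$ for each $k_i$ assigned to the first cycle, then a \emph{join} of the second cycle, then the cuts assigned to that cycle, and so on. There are $\ell(\alpha)-1+t=v(\rho)$ moves. Divide the list into consecutive \emph{rounds}, one of length $e-1$ for each part $e\geq2$ of $\rho$.

We start with $\tau=\mathrm{id}$ and follow one cycle of $\phi=\sigma\tau$, the \emph{main cycle}. Initially it is the first cycle of $\sigma$. At the start of a round we choose a \emph{base} letter $y$ that lies on the main cycle and is fixed by $\tau$. A move replaces $\tau$ by $\tau\circ(x\,y)$, where $x\neq y$ is fixed by $\tau$. So a round adds to $\tau$ a new cycle of length $e$.
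\begin{itemize}
\item For a join, $x$ is a letter of the cycle being joined. The move merges that cycle into the main one.
\item For a cut of size $k$, we take $x=\phi^k(y)$. The move splits $(\phi(y),\dots,\phi^k(y))$ off the main cycle.
\end{itemize}
After either move we have $\phi(y)=\sigma(x)$. If all choices can be made, then in the end $\tau$ has type $\rho$, $\sigma\tau$ has type $\beta$, and the joins make the group transitive.

To make the choices, let $(x_1\,\cdots\,x_F)$ be the current cycle of $\sigma$, meaning the first one or the one joined last. Here $x_1$ is the first base letter, or the letter used for the join. We use up its letters in order: a cut of size $k$ uses the next $k$ letters, and a new round takes the next letter as its base. By the formula for $\phi(y)$, the unused letters are always fixed by $\tau$ and follow $y$ on the main cycle in their order. Up to and including the choice of a base for the next join, we use at most $2+\sum_{k_i\mapsto F}(k_i+1)$ letters. So the procedure works when $F\geq2$.

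If $F=1$, all remaining moves are joins of fixed points, and we only need a base letter whenever a round starts. The main cycle will end with $K$ letters. The letters already moved by $\tau$ and the letters still to be joined number at most $s(\rho)-1<K$. So the main cycle contains a letter fixed by $\tau$.
\end{proof}

The proof of part (2) below lifts a Frobenius map to characteristic zero. This idea underlies \cite{SWZ}, where the lifting is done with Wewers' theory of three-point covers. We use a dimension count instead, in the spirit of \cite{O2}.

\begin{proof}[Proof of Lemma \ref{lem:triples}]
(1) Let the hooks have long parts $e_1,e_2,e_3$, with $e_1+e_2+e_3=2N+1$. Put $c=e_1+e_2-N$, so that $1\leq c\leq e_1$. Take
\[
\sigma=(1,2,\dots,e_1),\qquad\tau=(c,c-1,\dots,1,e_1+1,\dots,N).
\]
They generate a transitive group. The product $\sigma\tau$ fixes $2,\dots,c$ and permutes the other $e_3$ letters cyclically.

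(2) Let $\lambda_1,\lambda_2,\lambda_3$ be partitions of the prime $p$ with $p+2$ parts $\lambda_{ij}$ in total. Put $P_i=\prod_j(z-a_{ij})^{\lambda_{ij}}$. In the affine space over $\mathbb Z$ with the $p+3$ coordinates $a_{ij}$ and $c$, let $X$ be the locus where
\[
P_3=cP_1+(1-c)P_2,\qquad a_{ij}\neq a_{i'j'}\ \text{ for }i\neq i'.
\]
The $P_i$ are monic, so $X$ is cut out of an open set by $p$ equations. Its local ring at any closed point therefore has dimension at least $4$. It has closed points of characteristic $p$, namely $P_1=z^p$, $P_2=(z-1)^p$, $P_3=(z-b)^p$ and $c=1-b^p$, with $b\in\overline{\mathbb F}_p\setminus\{0,1\}$.

At a point of $X$ over an algebraically closed field, $f=P_1/P_2$ has degree $p$. The zeros of the $P_i$ form three of its fibers, and these contain at most $p+2$ points. Suppose that $f$ is separable. Then the Riemann--Hurwitz formula forces the $a_{ij}$ to be distinct, and forces $f$ to be tame and unramified elsewhere. In particular, a complex point of $X$ realizes the triple.

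Now consider $X$ over $\overline{\mathbb F}_p$. Up to isomorphism there are finitely many tame covers of degree $p$ branched over three given points, since the tame fundamental group is topologically finitely generated \cite[Exp.~XIII]{SGA}. So the points with $f$ separable come from finitely many $\mathrm{PGL}_2$-orbits, and form a set of dimension at most $3$. If $f$ is inseparable, each $P_i$ is the $p$th power of a linear polynomial, and these points also form a set of dimension $3$. Hence $p$ is not nilpotent in the local rings of $X$. So $X_{\bbQ}$ is non-empty, and it has a complex point.

(3) Split a part of $\rho$ in two, obtaining $\rho'$ with $\ell(\alpha)=v(\rho')+1$. By Lemma \ref{lem:cactus} there are $\sigma$ and $\tau'$ of types $\alpha$ and $\rho'$ whose product is an $N$-cycle. Multiply $\tau'$ by a transposition joining the two cycles that came from the split part. This gives $\tau$ of type $\rho$. The group generated by $\sigma$ and $\tau$ is still transitive, and $\sigma\tau$ has two cycles. For hooks, apply (1) to $(\alpha,\rho,(N-1,1))$.
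\end{proof}

\subsection{Comparison with earlier results}
If all $e_i=2$, then $\chi_{e_i}=x$ and $H_S=6x$. There are $(3g)!/6^g$ ordered partitions into triples, and the even moments of $\nu$ are the Catalan numbers. Theorems \ref{thm:count} and \ref{thm:formula} therefore give
\[
\deg(\vec\mu)=(3g)!\,\big((d-2)!\big)^{3g+r}\,C_{(g+r)/2},
\]
which is the value computed in \cite{RB}. If $r=0$ and all $e_i=3$, then $H_S=96(x^4-2x^2)$. After division by $(3g)!$, Theorem \ref{thm:formula} gives $16^g\sum_i(-2)^i\binom gi C_{2g-i}$, the alternating Catalan numbers of \cite{FMNP}.

For $r=0$, Corollary \ref{cor:main} determines all ramification types of rational functions on the general curve of large genus. It concerns the Hurwitz space as a whole, and does not say which of its components dominate $\cM_g$. Theorem \ref{thm:main} also solves the Hurwitz existence problem in every degree for $g\geq6$ and $m\geq\max(3g,m_0)$.

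Some hypothesis on the genus is needed. In degree $4$, the data $((2,2),(2,2),(3,1))$ of type $(0,3)$ and $((2,2),(2,2),(2,2),(3,1))$ of type $(1,1)$ satisfy $m=3g+r$. Neither is realized by any cover, because a product of double transpositions in $S_4$ is never a $3$-cycle. We know of no such example with $g\geq2$. The cases that we leave open have $2\leq g<g_0$, composite degree, and a fiber that is not a hook. For $g\geq6$ they involve only finitely many pairs $(g,m-r)$. We have not computed the constant $d_0$ in \eqref{eq:primes}, on which $m_0$ and $g_0$ depend.

\end{document}
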